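\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\OO{{\mathcal O}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\sll{\mathrm{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{The L'vov--Kaplansky Conjecture up to Zariski Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $f$ be a multilinear polynomial, of any degree, which is neither an identity nor a central polynomial of $q\times q$ matrices. In characteristic $0$, the image of $f$ in $M_n$ has dimension at least $n^2-2$ for every $n\ge q$. In characteristic $p$, its image in $M_q$ is Zariski dense in $\sll_q$ or in $M_q$. If a multilinear polynomial is symmetric or skew-symmetric under reversal of monomials, as every Lie polynomial is, then its image in $M_n$ is dense in its linear span for all $n$ with at most one exception.
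\end{abstract}
\maketitle

\section{Introduction}

In 1983, Borel \cite{Bo} proved that every nontrivial word map on a connected semisimple algebraic group has Zariski dense image. No relation between the length of the word and the size of the group is needed. For matrix algebras, with noncommutative polynomials in place of words, the corresponding statement is false, even after identities and central polynomials are set aside. Indeed, some noncentral polynomials have a central square, and they are the reason why one difference of values is not enough in the solution of the Waring problem by Bre\v sar and \v Semrl \cite{BS}. Multilinear polynomials are expected to behave much better.

Let us fix the terminology. Unless stated otherwise, $F$ is an algebraically closed field, $M_n=M_n(F)$, and $\sll_n$ is the space of trace zero matrices in $M_n$. A polynomial is {\em multilinear of degree $d$} if it has the form
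$$f=\sum_{\pi\in S_d}\lambda_\pi X_{\pi(1)}\cdots X_{\pi(d)},\qquad \lambda_\pi\in F.$$
Its {\em image} in $M_n$ is the set $f(M_n)=\{f(a_1,\dots,a_d)\,|\,a_i\in M_n\}$, and $\dim f(M_n)$ denotes the dimension of the Zariski closure of this set. We call $f$ {\em noncentral on $M_n$} if $f(M_n)$ contains a nonscalar matrix, that is, if $f$ is neither an identity nor a central polynomial of $M_n$. This property passes from $M_n$ to all larger matrix algebras.

The L'vov--Kaplansky conjecture asserts that if a multilinear polynomial $f$ is noncentral on $M_n$, then $f(M_n)$ equals $\sll_n$ or $M_n$; see the surveys \cite{BM, KMRY}. It is known for $n=2$ \cite{KMR2} and, in characteristic $0$, for $d\le 3$ \cite{V3}. Vitas \cite{V} recently proved it over $\C$ for all $n\ge N_d$, where $N_d$ is a very large function of $d$.

When the degree is not restricted, even the analogue of Borel's theorem is open: is $f(M_n)$ at least {\em dense} in $\sll_n$ or $M_n$? This question was studied in \cite{Sp, KMR3, KMRp}. It asks whether the eigenvalues of the values of $f$ can satisfy any algebraic relation other than having sum zero. Borel's induction gives a positive answer if the image is already dense for $2\times2$ matrices \cite{BGKP, KKP}. Rowen and Vishne \cite{RV} showed that $n-k$ eigenvalues are algebraically independent if $f$ is not an identity of $M_k$. The best bound known to us that holds for all noncentral multilinear polynomials is due to Kanel-Belov, Malev, and Rowen \cite{KMRp}: in characteristic $0$ and for $n\ge5$ one has $\dim f(M_n)\ge n^2-n+3$, which amounts to three independent eigenvalues.

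The goal of this paper is to obtain all, or all but two, of the eigenvalues, without any restriction on the degree or on the coefficients. Our main theorems are the following.

\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$, and let $f$ be a multilinear polynomial which is noncentral on $M_q$.
\begin{enumerate}
\item[{\rm (a)}] If $F$ has characteristic $0$, then $\dim f(M_n)\ge n^2-2$ for every $n\ge q$.
\item[{\rm (b)}] If $F$ has characteristic $p$, then $f(M_q)$ is dense in $\sll_q$ or in $M_q$, and $\dim f(M_n)\ge n^2-1$ for every $n\ge q$.
\end{enumerate}
\end{theorem}

To state the second theorem, let $d\ge2$, and for each $i$ write
\begin{equation}\label{ends}
f=g_iX_i+X_ih_i+f_i,
\end{equation}
where $f_i$ collects the monomials in which $X_i$ is neither the first nor the last letter. Let $f^*$ be the polynomial obtained by writing every monomial of $f$ backwards. A matrix is {\em cyclic} if it has a cyclic vector.

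\begin{theorem}\label{main2}
Let $F$ have any characteristic, and let $f$ be a multilinear polynomial of degree $d\ge2$ which is noncentral on $M_{n-1}$. Suppose that, for some $i$, neither $g_i$ nor $h_i$ is an identity of $M_{n-1}$; this is automatic if $f^*=\pm f$. Then $f(M_n)$ is dense in $\sll_n$ or in $M_n$. Moreover, $f(M_n)$ contains all cyclic matrices of trace zero if $f(M_{n-1})\subseteq\sll_{n-1}$, and all cyclic matrices of nonzero trace otherwise.
\end{theorem}

It is instructive to fix $f\neq0$ and let $n$ vary. Let $m$ be the least size for which $f$ is noncentral. For $n<m$ the image is $\{0\}$ or the set of scalar matrices, as the conjecture predicts. If $f^*=\pm f$, then Theorem \ref{main2} gives density for every $n\ne m$. This covers all multilinear Lie and Jordan polynomials and the standard polynomials. For an arbitrary $f$ in characteristic $0$, Theorem \ref{main} applies as soon as $n$ reaches the first prime power $\ge m$. By the theorem of Baker, Harman, and Pintz \cite{BHP} that $[x-x^{0.525},x]$ contains a prime for all large $x$, this leaves out only $O(m^{0.525})$ sizes. For those sizes we prove a weaker bound in Theorem \ref{all}.

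We do not prove the L'vov--Kaplansky conjecture itself. Apart from the last assertion of Theorem \ref{main2}, both theorems concern the closure of the image. Also, the bound in Theorem \ref{main}\,(a) is one less than the conjectured dimension for trace zero polynomials, and two less for the others.

The proof of Theorem \ref{main} combines two known ideas with one further observation. The first idea, from \cite{KMRp}, is to evaluate $f$ on sums of cyclic shifts of matrix units. The second, from \cite{Bo}, is that an irreducible variety has larger dimension than each of its proper closed subsets. The observation is that in characteristic $p$ the cyclic shift acts on the diagonal $q\times q$ matrices as a single unipotent Jordan block, so that Borel's argument can be repeated $q$ times without decreasing the size of the matrices (Lemma \ref{key}). Characteristic $0$ is reached by reduction modulo $p$. This is carried out in Section \ref{s2}.

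Theorem \ref{main2} is proved in Section \ref{s3}. Section \ref{s4} contains further results and open problems.

\section{Proof of Theorem \ref{main}}\label{s2}

We first reduce the theorem to a statement about diagonal values. Throughout, $f$ is a multilinear polynomial of degree $d$. The set $f(M_n)$ is closed under conjugation and under multiplication by scalars. Its closure is irreducible, being the closure of the image of an affine space.

Let $e_{ij}$ be the matrix units of $M_n$, with indices read modulo $n$. For $r\in\Z/n\Z$, set
$$\A_r={\rm span}\,\{e_{i,i+r}\,|\,i=1,\dots,n\}.$$
Then $M_n=\bigoplus_r\A_r$ and $\A_r\A_s\subseteq\A_{r+s}$, and $\A_0$ is the space of diagonal matrices. Let $\sigma$ be the automorphism of $M_n$ given by $\sigma e_{ij}=e_{i+1,j+1}$. It preserves every $\A_r$, it satisfies $\sigma^n=1$, and
$$f(\sigma a_1,\dots,\sigma a_d)=\sigma f(a_1,\dots,a_d).$$
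For a tuple ${\bf r}=(r_1,\dots,r_d)$, let
$$f_{\bf r}\colon\A_{r_1}\times\dots\times\A_{r_d}\to\A_{r_1+\dots+r_d}$$
be the restriction of $f$. We call ${\bf r}$ {\em balanced} if $r_1+\dots+r_d=0$. In this case all values of $f_{\bf r}$ are diagonal.

The first two lemmas are known; see \cite{KMR2, KMRp}. We include their short proofs.

\begin{lemma}\label{units}
Every value of $f$ on matrix units is either diagonal or a scalar multiple of some $e_{ij}$ with $i\ne j$. If $f$ is noncentral on $M_n$, then one of these values is a nonzero multiple of $e_{12}$.
\end{lemma}

\begin{proof}
Grade $M_n$ by $\Z^n$, giving $e_{ij}$ the degree $\omega_i-\omega_j$, where $\omega_1,\dots,\omega_n$ is the standard basis. A value of $f$ on matrix units is homogeneous, which gives the first assertion. If all such values are diagonal, then every element of $f(M_n)$ is diagonal together with all its conjugates, and hence is scalar. So a noncentral $f$ takes a nonzero multiple of some $e_{ij}$, $i\ne j$, as a value on matrix units, and we may permute the indices.
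\end{proof}

\begin{lemma}\label{cyc}
If $f$ is noncentral on $M_n$, then $f(M_n)$ contains an invertible cyclic matrix.
\end{lemma}

\begin{proof}
By Lemma \ref{units}, there is a tuple ${\bf r}$ with $r_1+\dots+r_d=1$ such that the $(1,2)$ entry of $f_{\bf r}$ is a nonzero polynomial function. Applying $\sigma$, we see that the same is true of each entry $(i,i+1)$. Hence $f_{\bf r}$ takes a value $\sum_{i=1}^n c_ie_{i,i+1}$ with all $c_i\ne0$. This matrix is invertible and cyclic.
\end{proof}

Let $\chi\colon M_n\to F^n$ send a matrix to the coefficients of its characteristic polynomial, and let $\delta_n(f)$ be the dimension of the closure of $\chi(f(M_n))$.

\begin{lemma}\label{dim}
Let $f$ be noncentral on $M_n$.
\begin{enumerate}
\item[{\rm (a)}] $\dim f(M_n)=n^2-n+\delta_n(f)$.
\item[{\rm (b)}] $\delta_{n+1}(f)\ge\delta_n(f)+1$.
\item[{\rm (c)}] If ${\bf r}$ is balanced and the closure of the image of $f_{\bf r}$ has dimension $c$, then $\delta_n(f)\ge c$.
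\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{cyc}, the cyclic matrices form a dense open subset $Y$ of the closure of $f(M_n)$. Cyclic matrices with the same characteristic polynomial are similar, so each nonempty fiber of $\chi|_Y$ is one conjugacy class, of dimension $n^2-n$. This proves (a).

Part (b) is Borel's argument. If $b\in f(M_n)$, then the block diagonal matrix $b\oplus0$ lies in $f(M_{n+1})$. Thus the irreducible closure of $\chi(f(M_{n+1}))$ meets the hyperplane of polynomials with zero constant term in a set of dimension at least $\delta_n(f)$. By Lemma \ref{cyc}, it is not contained in this hyperplane.

Part (c) holds because $\chi$ has finite fibers on $\A_0$.
\end{proof}

We now come to the main lemma. A linear operator $\sigma$ on a space $U$ of dimension $c$ is a {\em unipotent Jordan block} if $\eps=\sigma-1$ satisfies $\eps^c=0$ and, when $c\geq1$, $\eps^{c-1}\ne0$. The only $\sigma$-invariant subspaces of $U$ are then
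$$U\supset\eps U\supset\dots\supset\eps^cU=0.$$
In particular, a finite sum of invariant subspaces is equal to one of its summands. We will use this fact repeatedly.

\begin{lemma}\label{key}
Let $V_1,\dots,V_d,U$ be finite-dimensional vector spaces over an algebraically closed field, each equipped with a unipotent operator denoted by $\sigma$. Let $\varphi\colon V_1\times\dots\times V_d\to U$ be a multilinear map such that
$$\varphi(\sigma v_1,\dots,\sigma v_d)=\sigma\varphi(v_1,\dots,v_d)$$
for all $v_i\in V_i$. If $\sigma$ is a unipotent Jordan block on $U$, then the image of $\varphi$ is dense in its linear span.
\end{lemma}

\begin{proof}
The span of the image is $\sigma$-invariant, so we may assume that it is $U$. We use induction on $\dim U$, the case $U=0$ being trivial. Let $U\ne0$ and write $\eps=\sigma-1$.

Replacing the $V_i$ by $\sigma$-invariant subspaces can only make the image smaller. We may therefore assume that no $V_i$ can be replaced by a proper invariant subspace without decreasing the span. Let $U_i$ be the span of
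$$\varphi(V_1,\dots,V_{i-1},\eps V_i,V_{i+1},\dots,V_d).$$
Since $V_i\ne0$ and $\eps$ is nilpotent, $\eps V_i$ is a proper invariant subspace of $V_i$. Hence $U_i$ is a proper invariant subspace of $U$, and so $U_i\subseteq\eps U$. On the other hand,
\begin{align*}
\eps\varphi(v_1,\dots,v_d)&=\varphi(\sigma v_1,\dots,\sigma v_d)-\varphi(v_1,\dots,v_d)\\
&=\sum_{i=1}^d\varphi(\sigma v_1,\dots,\sigma v_{i-1},\eps v_i,v_{i+1},\dots,v_d).
\end{align*}
Therefore $\eps U=U_1+\dots+U_d$, and consequently $\eps U=U_j$ for some $j$.

Apply the induction hypothesis to the restriction of $\varphi$ in which $V_j$ is replaced by $\eps V_j$. It shows that the closure of the image of $\varphi$ contains the hyperplane $\eps U$. This closure is irreducible and spans $U$, so it is equal to $U$.
\end{proof}

\begin{remark}\label{block}
Let $q$ be a power of $p$, and let the ground field have characteristic $p$. Since $t^q-1=(t-1)^q$, every operator whose $q$th power is the identity is unipotent, and an operator which cyclically permutes a basis with $q$ elements is a unipotent Jordan block. In particular, if $n=q$, then $\sigma$ is unipotent on every $\A_r$ and is a unipotent Jordan block on $\A_0$.
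\end{remark}

This is enough for characteristic $p$. In characteristic $0$ we have to reduce $f$ modulo $p$, and here a difficulty arises: however $f$ is scaled, its reduction may be an identity or a central polynomial. The next lemma avoids this by reducing only the differences of the diagonal entries.

Let $F$ have characteristic $0$ and let $p$ be a prime. By Chevalley's extension theorem, there is a valuation ring $\OO$ of $F$ whose maximal ideal contains $p$. Its residue field $K$ is algebraically closed and has characteristic $p$. We write $\overline\A_r$ for the subspace of $M_n(K)$ defined in the same way as $\A_r$, and we continue to write $\eps=\sigma-1$.

\begin{lemma}\label{red}
Let $F$ have characteristic $0$ and let $f$ be noncentral on $M_n$. After $f$ is multiplied by a suitable nonzero scalar, the following hold.
\begin{enumerate}
\item[{\rm (a)}] For every balanced ${\bf r}$, the map $\eps f_{\bf r}$ takes tuples of matrix units to matrices with entries in $\OO$. It therefore reduces to a multilinear map
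$$\varphi_{\bf r}\colon\overline\A_{r_1}\times\dots\times\overline\A_{r_d}\to\overline\A_0$$
which commutes with $\sigma$.
\item[{\rm (b)}] If $U_{\bf r}$ is the span of the image of $\varphi_{\bf r}$, then $\sum_{\bf r}U_{\bf r}\supseteq\eps^2\overline\A_0$, the sum being taken over all balanced tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the off-diagonal entries of the values of $f$ on matrix units. There are finitely many, and by Lemma \ref{units} they are not all zero. Divide $f$ by one of least valuation. Now all these entries lie in $\OO$ and, after a permutation of the indices, $e_{12}$ is a value of $f$ on matrix units.

Let $\Lambda$ be the additive group generated by the values of $f$ on matrix units. The off-diagonal entries of every element of $\Lambda$ lie in $\OO$. From
\begin{equation}\label{der}
[e_{ij},f(a_1,\dots,a_d)]=\sum_{k=1}^df(a_1,\dots,[e_{ij},a_k],\dots,a_d)
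\end{equation}
we see that $[e_{ij},\Lambda]\subseteq\Lambda$ for all $i$ and $j$.

Let $b={\rm diag}(\beta_1,\dots,\beta_n)\in\Lambda$. Then $[e_{ij},b]=(\beta_j-\beta_i)e_{ij}\in\Lambda$, so $\beta_j-\beta_i\in\OO$. The diagonal entries of $\eps b$ are the differences $\beta_{i-1}-\beta_i$, and (a) follows.

Next, $\eps e_{11}=e_{22}-e_{11}=[e_{21},e_{12}]$ belongs to $\Lambda$. Taking components in $\A_0$, we see that $\eps e_{11}$ is an integral linear combination of values of the maps $f_{\bf r}$, with ${\bf r}$ balanced, on matrix units. Applying $\eps$ and reducing, we obtain $\eps^2e_{11}\in\sum_{\bf r}U_{\bf r}$. This sum is $\sigma$-invariant, and the elements $\sigma^ie_{11}$ span $\overline\A_0$. This proves (b).
\end{proof}

\begin{lemma}\label{lift}
If the reductions of polynomials $P_1,\dots,P_c$ with coefficients in $\OO$ are algebraically independent over $K$, then $P_1,\dots,P_c$ are algebraically independent over $F$.
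\end{lemma}

\begin{proof}
Divide a nonzero relation by a coefficient of least valuation and reduce it. The result is a nonzero relation over $K$.
\end{proof}

We can now prove the first main theorem.

\bigskip

\noindent{\em Proof of Theorem \ref{main}}.
We first work in $M_q$, and we begin with (b). Let $W$ be the linear span of $f(M_q)$. By Lemma \ref{units}, $W$ contains every $e_{ij}$ with $i\ne j$. By \eqref{der}, it also contains every $e_{ii}-e_{jj}$. Thus $W$ is $\sll_q$ or $M_q$.

The space $W\cap\A_0$ is the sum of the spans of the images of the maps $f_{\bf r}$ with ${\bf r}$ balanced. These spans are $\sigma$-invariant, so by Remark \ref{block} one of them is equal to $W\cap\A_0$. By Lemma \ref{key}, the image of the corresponding $f_{\bf r}$ is dense in $W\cap\A_0$. Lemma \ref{d1} below is not needed for this step; parts (a) and (c) of Lemma \ref{dim} give
$$\dim f(M_q)\ge q^2-q+\dim(W\cap\A_0)=\dim W.$$
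Hence $f(M_q)$ is dense in $W$, and $\delta_q(f)\ge q-1$.

Now let $F$ have characteristic $0$, and scale $f$ as in Lemma \ref{red}. By Remark \ref{block}, $\sigma$ is a unipotent Jordan block on $\overline\A_0$. Hence a single space $U_{\bf r}$ contains $\eps^2\overline\A_0$, which has dimension $q-2$. By Lemma \ref{key}, the image of $\varphi_{\bf r}$ is dense in $U_{\bf r}$, so $q-2$ of the diagonal entries of $\varphi_{\bf r}$ are algebraically independent over $K$. By Lemma \ref{lift}, the corresponding entries of $\eps f_{\bf r}$ are algebraically independent over $F$. They are linear combinations of the entries of $f_{\bf r}$. The closure of the image of $f_{\bf r}$ therefore has dimension at least $q-2$, and $\delta_q(f)\ge q-2$ by Lemma \ref{dim}\,(c).

Finally, let $n\ge q$. Lemma \ref{dim}\,(b) gives $\delta_n(f)\ge n-2$ in characteristic $0$ and $\delta_n(f)\ge n-1$ in characteristic $p$. Both bounds on $\dim f(M_n)$ now follow from Lemma \ref{dim}\,(a).
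\hfill\(\Box\)

\section{Proof of Theorem \ref{main2}}\label{s3}

In Lemma \ref{dim}\,(b), adding a zero row and a zero column produced one more independent eigenvalue. We now show that a nonzero border in a single variable can produce all of them at once. A variable that ends a monomial was also used to fill in off-diagonal blocks in \cite[Proposition 2.1]{V}. We need the following classical fact.

\begin{lemma}\label{d1}
Let $b\in M_m$ be cyclic. Then every cyclic matrix $a\in M_{m+1}$ with $\tr a=\tr b$ is similar to a matrix of the form
$$c=\left[\begin{matrix}b&u\cr v&0\end{matrix}\right],$$
where $u$ is a column and $v$ is a row.
\end{lemma}

\begin{proof}
Let $u$ be a cyclic vector for $b$. For every $v$, the last basis vector is cyclic for $c$, since the invariant subspace it generates contains all vectors $(b^ju,0)$. Moreover,
$$\det(t-c)=t\det(t-b)-v\adj(t-b)u.$$
Write $\adj(t-b)u=\sum_{j=0}^{m-1}t^jw_j$. From $(t-b)\adj(t-b)u=\det(t-b)u$ we get $w_{m-1}=u$ and $w_{j-1}\in bw_j+Fu$. Hence $w_0,\dots,w_{m-1}$ is a basis of $F^m$, and $v\adj(t-b)u$ can be made equal to any polynomial of degree less than $m$. Since $\tr a=\tr b$, we can choose $v$ so that $c$ and $a$ have the same characteristic polynomial. Being cyclic, they are then similar.
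\end{proof}

\bigskip

\noindent{\em Proof of Theorem \ref{main2}}.
Let $m=n-1$. We first check that the hypothesis holds when $f^*=\pm f$. Since $f=\sum_ig_iX_i$, some $g_i$ is not an identity of $M_m$. Transposition shows that $g_i^*$ is not an identity either, and $h_i=\pm g_i^*$.

We may assume that the hypothesis holds for $i=d$, and we write $g=g_d$ and $h=h_d$. Each of these multilinear polynomials has an invertible value on $M_m$. This is clear for a central polynomial, and follows from Lemma \ref{cyc} otherwise. By the same lemma, $f$ has a cyclic value on $M_m$. All these conditions are Zariski open. We can therefore choose $a_1,\dots,a_d\in M_m$ such that
$$G=g(a_1,\dots,a_{d-1})\quad\mbox{and}\quad H=h(a_1,\dots,a_{d-1})$$
are invertible and $b=f(a_1,\dots,a_d)$ is cyclic. If $f(M_m)\not\subseteq\sll_m$, we may also require that $\tr b\ne0$.

For an arbitrary column $u$ and row $v$, substitute
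$$X_k=\left[\begin{matrix}a_k&0\cr0&0\end{matrix}\right]\quad(k<d),\qquad X_d=\left[\begin{matrix}a_d&G^{-1}u\cr vH^{-1}&0\end{matrix}\right].$$
The last column of $X_d$ contributes to a monomial only if $X_d$ is its last letter, and the last row only if $X_d$ is its first letter. By \eqref{ends}, the value of $f$ is therefore
$$\left[\begin{matrix}b&u\cr v&0\end{matrix}\right].$$
Lemma \ref{d1} shows that $f(M_n)$ contains all cyclic matrices of trace $\tr b$.

If $\tr b\ne0$, scaling gives all cyclic matrices of nonzero trace, and these are dense in $M_n$. If $\tr b=0$, the closure of $f(M_n)$ contains the hyperplane $\sll_n$. Being irreducible, it equals $\sll_n$ or $M_n$.
\hfill\(\Box\)

\section{Related results and open problems}\label{s4}

\subsection{Arbitrary sizes}
Theorem \ref{main} says nothing about $M_n$ if $f$ is an identity or a central polynomial of $M_q$ for every prime power $q\le n$. The method still gives a bound in this case.

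\begin{theorem}\label{all}
Let $F$ have characteristic $0$, and let $f$ be a multilinear polynomial which is noncentral on $M_n$. If $n$ is not a prime power and $q$ is the largest prime power dividing $n$, then
$$\dim f(M_n)\ge n^2-n+q.$$
\end{theorem}

\begin{proof}
Write $n=qs$, where $q$ is a power of $p$. Then $s\ge2$ and $p\nmid s$. We use the notation of Lemma \ref{red}. The operator $\tau=\sigma^s$ satisfies $\tau^q=1$, so it is unipotent on every $\overline\A_r$. Let $U\subseteq\overline\A_0$ be the span of the $e_{ii}$ with $s\mid i$, and let $\rho\colon\overline\A_0\to U$ be the coordinate projection. Then $\rho$ commutes with $\tau$, and $\tau$ is a unipotent Jordan block on the $q$-dimensional space $U$.

We claim that $\rho(\eps^2\overline\A_0)=U$. We have
$$\eps^2e_{ii}=e_{ii}-2e_{i+1,i+1}+e_{i+2,i+2}.$$
If $s\ge3$, then $\rho(\eps^2e_{ii})=e_{ii}$ whenever $s\mid i$. If $s=2$, then $p$ is odd and $\rho(\eps^2e_{ii})=-2e_{i+1,i+1}$ for every odd $i$. The claim follows.

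By Lemma \ref{red}\,(b), the $\tau$-invariant spaces $\rho(U_{\bf r})$ have sum $U$, so one of them equals $U$. Lemma \ref{key}, applied to $\rho\varphi_{\bf r}$ and $\tau$, shows that $q$ entries of $\varphi_{\bf r}$ are algebraically independent. We conclude as before, using Lemmas \ref{lift} and \ref{dim}.
\end{proof}

Since $n$ divides the least common multiple of $1,\dots,q$, the prime number theorem gives $q\ge(1-o(1))\log n$. Together with Theorem \ref{main}, this shows that in characteristic $0$ the number of independent eigenvalues tends to infinity with $n$, uniformly over all noncentral multilinear polynomials.

\subsection{Polynomials of moderate degree}
The loss of one dimension in passing from part (b) to part (a) of Theorem \ref{main} comes from the operator $\eps$ in Lemma \ref{red}. Below the Amitsur--Levitzki degree $2q$, this operator is not needed.

\begin{corollary}
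Let $F$ have characteristic $0$, let $q$ be a prime power, and let $f\ne0$ be multilinear of degree $d\le2q-1$. Then $\dim f(M_n)\ge n^2-1$ for every $n\ge q$. In particular, if $f$ is a sum of commutators, then $f(M_n)$ is dense in $\sll_n$.
\end{corollary}

\begin{proof}
We may assume that $d\ge2$. Let $q$ be a power of $p$, and let $\OO$ be as in Section \ref{s2}. After scaling $f$ and renumbering the variables, all coefficients lie in $\OO$ and $X_1\cdots X_d$ has coefficient $1$. The first $d$ terms of the sequence $e_{11},e_{12},e_{22},e_{23},\dots$ lie in $M_q$, and they have a nonzero product in only one order. Thus $f$ takes an off-diagonal matrix unit as a value on matrix units.

The maps $f_{\bf r}$ can now be reduced directly. As in the proof of Lemma \ref{red}\,(b), the spans of the images of the balanced reductions add up to a space containing $\eps\overline\A_0$, which has dimension $q-1$. The proof of Theorem \ref{main}\,(a) then gives $\delta_q(f)\ge q-1$, and Lemma \ref{dim} completes the argument.
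\end{proof}

\subsection{The Waring problem}
A dense constructible subset $S$ of a vector space $W$ meets $w-S$ for every $w\in W$. Hence, in each case where we have proved density, every matrix in the linear span of $f(M_n)$ is a sum of two values of $f$. In characteristic $0$, this was proved for trace zero matrices, and for all noncentral multilinear $f$, in \cite[Theorem 4.1]{BS}.

\subsection{Open problems}
Our results leave two obstacles to the multilinear analogue of Borel's theorem. The first is the last possible relation between the eigenvalues.

\begin{question}
Let $F$ have characteristic $0$, and let $f$ be a multilinear polynomial which is noncentral on $M_q$, where $q$ is a prime power. Is $\dim f(M_q)\ge q^2-1$?
\end{question}

For $q=3$, this includes the problem, left open in \cite{KMR3}, of whether a noncentral multilinear polynomial can have a central cube. The second obstacle is the extra hypothesis of Theorem \ref{main2}. Without it, the row and the column of the border must be placed in different variables, and their product then disturbs the upper left block.

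\begin{question}
Is $f(M_n)$ dense in $\sll_n$ or $M_n$ for every multilinear polynomial $f$ which is noncentral on $M_{n-1}$?
\end{question}

A positive answer would leave at most one size undecided for each multilinear polynomial.

\end{document}
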